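# A short proof that uniform mixing times are sensitive to subdividing edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermon proved that subdividing some edges of a bounded degree graph once can increase its uniform mixing time by a factor of order $\log\log|V|$, disproving a conjecture of Kozma. We give a short proof of the full theorem. The graph is built from a product of two trees. Both mixing estimates reduce to mean hitting times of a single set, and these are bounded by two explicit test functions.

## 1. Introduction

Let $P$ be the transition matrix of lazy simple random walk, with holding probability $1/2$, on a finite connected graph $G=(V,E)$. Let $\pi(x)=\deg(x)/(2|E|)$. The $L_1$ and uniform mixing times are

$$
\tau_1(G)=\min\Big\{t:\max_x\sum_y|P^t(x,y)-\pi(y)|\le\tfrac12\Big\},\qquad
\tau_\infty(G)=\min\Big\{t:\max_{x,y}\Big|\frac{P^t(x,y)}{\pi(y)}-1\Big|\le\tfrac12\Big\}.
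$$

Clearly $\tau_1\le\tau_\infty$. A *2-stretch* of $G$ is obtained by replacing some of its edges by paths of length two.

**Theorem.** There are absolute constants $c,C>0$ such that for every large $n$ there are a simple connected graph $G_n=(V_n,E_n)$ of maximum degree at most $15$, with $\log|V_n|=\Theta(n^2)$, and a 2-stretch $G_n'$ of $G_n$, satisfying

$$
\tau_\infty(G_n)\le Cn^4,\qquad \tau_1(G_n')\ge c\,n^4\log n .
$$

In particular, $\tau_1(G_n')\ge c'\,\tau_\infty(G_n)\log\log|V_n|$ for an absolute constant $c'>0$.

### Previous work

The last assertion is the main theorem of Hermon [8]. It refutes Kozma's conjecture [11] that $\tau_\infty$ is invariant up to constants under rough isometries of bounded degree graphs. As noted in [8], the factor $\log\log|V_n|$ is optimal by the log-Sobolev bounds of [5].

For $\tau_1$ alone, sensitivity to bounded changes of edge weights was proved by Ding and Peres [6]. Hermon and Peres [10] obtained the optimal factor $\log|V|$. Hermon and Kozma [9] treated $\tau_1$ on Cayley graphs, and Benjamini [3] gave a short example for mixing from a prescribed starting vertex. These results do not give the theorem, which needs an upper bound on uniform mixing from every starting vertex.

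To my knowledge, the proof in [8] is the only previous one. It glues together order $\log\log|V|$ stages. Each stage is the product of an expander with a modified tree, stretched at its own scale. The analysis uses large deviations for harmonic measure, couplings, Cheeger inequalities for stretched graphs, $L_p$ estimates for conditioned walks with $p$ near $1$, and a comparison of $L_p$ with $L_\infty$ mixing.

### What is new

The new contributions are the construction and its analysis, which need none of those tools. The main point is that *first moments* of one hitting time control the uniform mixing time. To see this, we look at each eigenfunction where it is extreme. Apart from the spectral theorem and optional stopping, the only input is the existence of cubic expanders.

**Fact.** There is $\gamma>0$ such that for every even $k\ge4$ some simple connected 3-regular graph on $k$ vertices satisfies

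$$
\sum_{\{x,y\}\text{ edge}}(f(x)-f(y))^2\ge\gamma\sum_x f(x)^2\qquad\text{whenever }\sum_xf(x)=0. \tag{1}
$$

For large $k$, a random cubic graph works, by [4] and Cheeger's inequality. For the finitely many other $k$, any connected cubic graph works after decreasing $\gamma$.

Several ideas are borrowed.

- Making sets of mass $e^{-h}$ hold the walk for a time proportional to $1/h$ comes from [11]. Using expanders to do this with bounded degree comes from [8].
- Placing traps where only one of the two walks tends to go is as in [6], which builds on Lyons [12] and Benjamini [2].
- The eigenfunction argument in Section 4 adapts the landscape inequality of Filoche and Mayboroda [7]. See also [13].

Throughout, $n$ is sufficiently large and all implicit constants are absolute.

## 2. The graphs

**The core.** Let $A$ be the complete 4-ary tree of height $n^2$, and let $B$ be the complete 6-ary tree of height $n^2+n$. Leaves have height $0$. For a vertex of the Cartesian product $A\,\square\,B$, let $a$ and $b$ be the heights of its two coordinates, and put

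$$
h=n+a+b,\qquad g=n+a-b,\qquad \ell=a-7g .
$$

The *core* $K$ is the subgraph induced on $\{g\ge0\}$. The *wall* is $W=\{g=0\}$, and the *floor* is $Z=\{a=b=0\}$. On $K$ we have $n\le h\le3n^2$. The following table lists the neighbours in $K$ of a core vertex.

| move to | number | present exactly when | change in $h$ | change in $g$ | change in $\ell$ |
|---|---|---|---|---|---|
| an $A$-child | 4 | $a\ge1$ and $g\ge1$ | $-1$ | $-1$ | $+6$ |
| the $A$-parent | 1 | $a<n^2$ | $+1$ | $+1$ | $-6$ |
| a $B$-child | 6 | $b\ge1$ | $-1$ | $+1$ | $-7$ |
| the $B$-parent | 1 | $g\ge1$ | $+1$ | $-1$ | $+7$ |

**The traps.** At each $x\in W$ attach a new complete 4-ary tree with root $x$, called a *trap*. Give it the least depth for which its number $s(x)$ of non-root vertices is at least $n^4/h(x)$. Adding a level changes this number from $s$ to $4(s+1)$, so

$$
n^4/h(x)\le s(x)\le5n^4/h(x)\qquad(x\in W). \tag{2}
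$$

Put $s=0$ on $K\setminus W$. Extend $h$ to each trap by its value at the root.

**The cells.** Partition the vertices into *cells* as follows. Two core vertices are in the same cell if they have the same $(a,b)$. Two non-root trap vertices are in the same cell if they have the same depth and their roots are in the same cell. Write $[x]$ for the cell of $x$.

Every cell has size $4^i6^j$ for some integers $i,j\ge0$. On each cell with more than one vertex, add the edges of a cubic graph satisfying (1). This completes the definition of $G=G_n=(V,E)$.

**The stretch.** To obtain $G'=G_n'$, subdivide once every $B$-edge of $K$, that is, every edge in the last two rows of the table.

*The idea.* In the interior of $K$, the pair $(a,b)$ drifts in direction $(-3,-5)$, away from the wall. So the walk on $G$ visits the wall only a few times, and reaches the floor in mean time $O(n^4/h)$. In $G'$ the drift has direction $(-3,-5/2)$, into the wall. The walk then slides down the wall, which takes time of order $\sum_h n^4/h\asymp n^4\log n$.

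### Basic properties

The graph $G$ is simple, because edges of $K$ and of the traps join different cells. It is connected, because $Z$ is connected and every other core vertex has a neighbour with smaller $h$. Degrees are at most $12+3$ on $K\setminus W$, at most $7+4+3$ on $W$, and at most $5+3$ elsewhere.

The number of neighbours of $x$ in any given cell depends only on $[x]$. Hence

$$
P\text{ preserves the space }U\text{ of functions that are constant on every cell.} \tag{3}
$$

There are $O(n^4)$ core cells and $O(n^2\log n)$ trap cells, so $\dim U=O(n^4)$.

The core cell $(a,b)$ has $4^{-a}6^{-b}|Z|$ vertices, where $|Z|=4^{n^2}6^{n^2+n}$. Thus $|K|\le\frac43\cdot\frac65|Z|$ and $|W|\le2\cdot6^{-n}|Z|$. Each trap adds at most $5n^3$ vertices, so

$$
|Z|\le|V|\le2|Z|,\qquad \log|V|=\Theta(n^2).
$$

Every vertex has stationary mass at least $1/(15|V|)\ge1/(30|Z|)$. Also $|[x]|\ge6^{\,n-h(x)}|Z|$ for every $x$, since a trap cell is larger than the cell of its roots. Therefore

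$$
\pi(Z)\ge\tfrac1{30},\qquad \pi([x])\ge6^{-h(x)}\quad(x\in V). \tag{4}
$$

## 3. Two hitting time estimates

Let $T$ be the first time $k\ge0$ at which the walk $(X_k)$ is in $Z$. Primes refer to the walk on $G'$. Let $x_*\in W$ be the pair formed by the roots of $A$ and $B$.

**Proposition.** With $C_0=4200$,

$$
\mathbb E_xT\le C_0\,n^4/h(x)\qquad\text{for all }x\in V, \tag{5}
$$

$$
\mathbb E'_{x_*}T\ge\tfrac1{224}\,n^4\log n. \tag{6}
$$

On either graph, write $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$. Optional stopping gives Dynkin's formula

$$
f(x)-\mathbb E_xf(X_T)=\mathbb E_x\sum_{k<T}(I-P)f(X_k),\qquad\text{where }(I-P)f=\frac{Lf}{2\deg}. \tag{7}
$$

**Extending functions from the core.** Let $f$ be a function on $K$ that depends only on $(a,b)$. Define $L_1f(x)$ to be the sum of $f(x)-f(y)$ over the neighbours $y$ listed in the table. Define $L_{1/2}f(x)$ in the same way, but with weight $1/2$ on the $B$-edges.

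Extend $f$ to a function $\hat f$ on $V$ by setting, for each non-root trap vertex $y$,

$$
\hat f(y)=\hat f(\text{parent of }y)+\sigma(y).
$$

Here $\sigma(y)$ is the number of descendants of $y$ in its trap, including $y$. In $G'$, also give each subdividing vertex the average of the values at its two neighbours.

The function $\hat f$ is constant on cells, so expander edges contribute nothing to $L\hat f$. Moreover, $\sigma(y)$ exceeds the sum of $\sigma$ over the children of $y$ by exactly $1$. The sum of $\sigma$ over the children of a root $x$ is $s(x)$. Hence

$$
L\hat f=\begin{cases}
L_1f-s&\text{on }K,\text{ in }G,\\
L_{1/2}f-s&\text{on }K,\text{ in }G',\\
1&\text{at non-root trap vertices},\\
0&\text{at subdividing vertices}.
\end{cases} \tag{8}
$$

At depth $k$ in the trap rooted at $x$ we have $\sigma\le4^{-k}s(x)$. So throughout that trap,

$$
f(x)\le\hat f\le f(x)+s(x). \tag{9}
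$$

**Proof of (5).** On $K$, put

$$
q=\frac{(9/10)^g}{h},\qquad f=h+125\,n^4q .
$$

By the table, a vertex of $K\setminus Z$ has at least four neighbours with smaller $h$ and at most two with larger $h$. So $L_1h\ge2$ on $K\setminus Z$.

Suppose first that $b\ge1$. At least six moves increase $g$, and at most five decrease it. Each move changes $1/h$ by a factor $1+O(1/n)$. Hence

$$
\frac{L_1q}{q}\ge6\Big(1-\frac9{10}\Big)+5\Big(1-\frac{10}9\Big)-O(1/n)=\frac2{45}-O(1/n)\ge\frac1{25}.
$$

Since $q=1/h$ on $W$, (2) gives $L_1f\ge2+5n^4q\ge2+s$.

Suppose next that $b=0$ and $a\ge1$. Then $g\ge n$, so $s=0$ and $L_1q=O((9/10)^n)$. Thus $L_1f\ge2-o(1)\ge1+s$.

By (8), $L\hat f\ge1$ on $V\setminus Z$, and so $(I-P)\hat f\ge1/30$ there. As $\hat f\ge0$, formula (7) gives $\mathbb E_xT\le30\hat f(x)$. Finally, (9), (2) and $h^2\le9n^4$ give

$$
\hat f\le h+125n^4/h+5n^4/h\le139\,n^4/h.\qquad\square
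$$

**Proof of (6).** On $K$, put

$$
r=\log\frac{\max(\ell,n)}n .
$$

We claim that

$$
L_{1/2}r\le0\ \text{ on }K\setminus W,\qquad L_{1/2}r\le224/h\ \text{ on }W. \tag{10}
$$

At a vertex with $\ell\le n$, the function $r$ takes its minimum value $0$, so $L_{1/2}r\le0$. Now let $x$ be a vertex with $\ell>n$. If a move from $x$ to $y$ changes $\ell$ by $\delta$, then

$$
r(x)-r(y)\le-\log(1+\delta/\ell)=-\delta/\ell+O(\ell^{-2}). \tag{11}
$$

Suppose $x\notin W$. Then $g\ge1$ and $a\ge\ell\ge1$. Also $b\ge1$, since $b=0$ would force $\ell<0$. So all moves in the table are present, except possibly the move to the $A$-parent. The bound (11) for that move is positive, so we may include it in either case. This gives

$$
L_{1/2}r(x)\le-\frac{4\cdot6-6+\frac12(-6\cdot7+7)}{\ell}+O(\ell^{-2})=-\frac1{2\ell}+O(\ell^{-2})\le0 .
$$

Suppose $x\in W$. There are at most seven moves, and by (11) each contributes at most $8/\ell$. Here $\ell=a>n$, so $h=2n+2a\le4\ell$. Thus $L_{1/2}r(x)\le56/\ell\le224/h$. This proves (10).

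Let $f=n^4r/224$. By (10) and (2), $L_{1/2}f\le s$ on $K$. By (8), $L\hat f\le1$ everywhere in $G'$, and so $(I-P')\hat f\le1$. Since $f=0$ on $Z$ and $\ell(x_*)=n^2$, formula (7) gives

$$
\mathbb E'_{x_*}T\ge f(x_*)=\tfrac1{224}\,n^4\log n.\qquad\square
$$

## 4. Proof of the theorem

### The upper bound for $G$

The operator $P$ is self-adjoint on $L^2(\pi)$. By (3), it has an orthonormal basis of real eigenfunctions, including the constant $1$, each of which lies in $U$ or in $U^\perp$. For $\varphi$ in this basis, write $(I-P)\varphi=\lambda_\varphi\varphi$. Laziness gives $0\le\lambda_\varphi\le1$, so for all $y,z\in V$,

$$
\Big|\frac{P^t(y,z)}{\pi(z)}-1\Big|
=\Big|\sum_{\varphi\ne1}(1-\lambda_\varphi)^t\varphi(y)\varphi(z)\Big|
\le\sum_{\varphi\ne1}e^{-\lambda_\varphi t}\|\varphi\|_\infty^2 . \tag{12}
$$

We take $t=4C_0n^4$ and show that the right side tends to $0$.

*Eigenfunctions in $U^\perp$.* Since $\pi$ is constant on cells, such a $\varphi$ sums to zero on every cell. Applying (1) cell by cell gives

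$$
\lambda_\varphi=\frac{\sum_{\{x,y\}\in E}(\varphi(x)-\varphi(y))^2}{2\sum_x\deg(x)\varphi(x)^2}\ge\frac\gamma{30}.
$$

Also $\|\varphi\|_\infty^2\le1/\min\pi\le15|V|$. These eigenfunctions therefore contribute at most $15|V|^2e^{-\gamma t/30}$ to (12). This tends to $0$, because $\log|V|=O(n^2)$.

*Nonconstant eigenfunctions in $U$.* Let $\varphi_Z$ be the value of $\varphi$ on the cell $Z$. Choose $x$ maximizing $|\varphi(x)-\varphi_Z|$, and call the maximum $M>0$. Since $\varphi$ has mean zero,

$$
\|\varphi\|_\infty\le\max\varphi-\min\varphi\le2M .
$$

Formula (7), applied to $\varphi$, gives

$$
M=\lambda_\varphi\Big|\mathbb E_x\sum_{k<T}\varphi(X_k)\Big|\le2M\lambda_\varphi\,\mathbb E_xT .
$$

By (5), it follows that

$$
\lambda_\varphi t\ge\frac{t}{2\,\mathbb E_xT}\ge2h(x).
$$

On the other hand, $\varphi$ has norm one and is constant on cells. So (4) gives $\varphi(y)^2\le1/\pi([y])\le6^{h(y)}$ for every $y$. As $h$ takes its minimum value $n$ on $Z$,

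$$
\|\varphi\|_\infty\le2\big(|\varphi(x)|+|\varphi_Z|\big)\le4\cdot6^{h(x)/2}.
$$

Combining the last two displays, and using $6<e^2$, we obtain

$$
e^{-\lambda_\varphi t}\|\varphi\|_\infty^2\le16\,(6/e^2)^{h(x)}\le16\,(6/e^2)^n .
$$

There are only $O(n^4)$ such eigenfunctions, so their total contribution to (12) also tends to $0$. Hence $\tau_\infty(G)\le4C_0n^4$.

### The lower bound for $G'$

We use the standard argument that a set of constant mass is hit within a constant number of mixing times on average (cf. [1]).

Subdivision preserves the degrees of the old vertices and at most doubles the number of edges. So $\pi'(Z)\ge1/60$ by (4). Let $\tau=\tau_1(G')$, and let $\Pi'$ be the matrix with every row equal to $\pi'$. Then

$$
(P')^{7\tau}-\Pi'=\big((P')^\tau-\Pi'\big)^7 .
$$

The maximum absolute row sum is a submultiplicative matrix norm, and it is at most $1/2$ for $(P')^\tau-\Pi'$. Thus, from every vertex $x$ of $G'$,

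$$
(P')^{7\tau}(x,Z)\ge\tfrac1{60}-2^{-7}\ge2^{-7}.
$$

Observing the walk at multiples of $7\tau$ gives $\mathbb E'_{x_*}T\le2^7\cdot7\tau$. By (6), $\tau_1(G')\ge c\,n^4\log n$.

Since $\log\log|V|=2\log n+O(1)$, the theorem follows. $\blacksquare$

**Remark (edge weights).** The lower bound also holds if the $B$-edges of $K$ are given conductance $1/2$ instead of being subdivided. By the computation in (8), the test function from the proof of (6) has weighted Laplacian at most $1$. All weighted degrees are at least $1/2$, so (6) still holds. The floor still has stationary mass at least $1/60$, so the last argument applies unchanged. This recovers the version of Hermon's result for bounded perturbations of edge weights.

## References

1. D. Aldous, Some inequalities for reversible Markov chains, *J. London Math. Soc.* (2) 25 (1982), 564–576.
2. I. Benjamini, Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth, *J. Theoret. Probab.* 4 (1991), 631–637.
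3. I. Benjamini, Sensitivity of mixing times, an example, arXiv:2105.05766.
4. B. Bollobás, The isoperimetric number of random regular graphs, *European J. Combin.* 9 (1988), 241–244.
5. P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, *Ann. Appl. Probab.* 6 (1996), 695–750.
6. J. Ding and Y. Peres, Sensitivity of mixing times, *Electron. Commun. Probab.* 18 (2013), no. 88.
7. M. Filoche and S. Mayboroda, Universal mechanism for Anderson and weak localization, *Proc. Natl. Acad. Sci. USA* 109 (2012), 14761–14766.
8. J. Hermon, On sensitivity of uniform mixing times, *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018), 234–248; arXiv:1607.01672.
9. J. Hermon and G. Kozma, Sensitivity of mixing times of Cayley graphs, *Canad. J. Math.* 76 (2024), 1400–1431.
10. J. Hermon and Y. Peres, On sensitivity of mixing times and cutoff, *Electron. J. Probab.* 23 (2018), no. 25.
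11. G. Kozma, On the precision of the spectral profile, *ALEA Lat. Am. J. Probab. Math. Stat.* 3 (2007), 321–329.
12. T. Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, *J. Differential Geom.* 26 (1987), 33–66.
13. S. Steinerberger, Localization of quantum states and landscape functions, *Proc. Amer. Math. Soc.* 145 (2017), 2895–2907.
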